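\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Distribution of soft masses in heterotic string models\\
with anomalous $U(1)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the $D$-term contribution to soft scalar masses is distributed over metastable vacua of heterotic supergravity with anomalous $U(1)$ symmetry, for a random gauge-invariant superpotential and a light gravitino. Suppose that at least two singlets are charged and that the ensemble is fixed in canonical variables. Then the $D$-term is typically of order $m_{3/2}^2M^2/M_I^2$, where $M_I$ is the $U(1)$ breaking scale. It fails to dominate only in a fraction $O((M_I/M)^{10})$ of the Minkowski vacua. The exponent is optimal, and the limiting distribution is found explicitly. For sums of gaugino condensates with the tree-level K\"ahler potential, the fraction with $|D|\le\lambda m_{3/2}^2$ is $O(\lambda^9)$ up to a loop-suppressed term.
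\end{abstract}

\section{Introduction}

Many heterotic string models contain an anomalous gauge symmetry $U(1)_A$. Its Fayet--Iliopoulos term \cite{DSW} breaks it at a scale $M_I$ somewhat below the gravitational scale $M$. Once supersymmetry (SUSY) is broken, a scalar of charge $q_k$ receives a squared mass $q_kD$ \cite{KMY,KK,DP}. This contribution depends on flavor in general, so its size matters for the whole superparticle spectrum.

Kawamura \cite{Kawa} estimated $D$ without choosing a mechanism of SUSY breaking. He concluded that in most cases it is comparable to or larger than the other contributions. That argument compares orders of magnitude, sets accidental cancellations aside, and does not use the stability of the vacuum. Two questions remain: which of the two alternatives is typical, and how rare the exceptions are.

Later work gave $D$ as a function of the goldstino direction. For a minimal set of charged singlets it is of order $m_{3/2}^2$ \cite{ADM,CJ,Scr}, while other models have much larger values \cite{DP,DV}. Metastability restricts the goldstino direction, and a $D$-term relaxes this restriction \cite{GRS,BS}. These results say which vacua are allowed, but not how many there are of each kind. Vacua with small $F$-terms were counted in Refs.~\cite{DD,DOS,Sun}, and the destabilizing effect of mixing with heavy fields was analyzed in Ref.~\cite{MMW}. The $D$-terms considered in Refs.~\cite{DD,BMMW} are added uplifting terms or contributions to the Hessian of supersymmetric vacua. To our knowledge, the distribution of the induced $D$-term has not been obtained.

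Here we answer both questions by counting vacua, keeping the dilaton, the moduli, the singlets and the vector multiplet dynamical. We use the counting method of Denef and Douglas \cite{DD} and the curvature correction of G\'omez-Reino and Scrucca \cite{GRS}. The new results are the dependence of the count on the goldstino direction for a general ensemble, the distribution of $D$ that follows from it, and sharp bounds on the exceptions. The mechanism is simple. The number of vacua grows as the fourth power of the sgoldstino squared mass, and this squared mass contains $D^2$. Vacua are therefore weighted by $D^8$. A uniformly distributed goldstino would give exceptions at order $(M_I/M)^2$, and the weight lowers this to $(M_I/M)^{10}$.

Section 2 sets up the supergravity (SUGRA) and gives the counting formula. Section 3 applies it to heterotic models, and section 4 contains our conclusions. Two longer derivations are placed in the appendices.

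\section{General structure of SUGRA and its vacua}

We set $M=1$ and write $m=m_{3/2}$. The hidden sector has $N+1$ chiral fields, $N\ge2$. Near a point where $U(1)_A$ is broken we choose holomorphic coordinates $(z^1,\dots,z^N,\zeta)$ in which it acts as $\zeta\to\zeta+i\theta$. Gauge invariance gives $K=K(z,\bar z,\rho)$ with $\rho=\zeta+\bar\zeta$, and $W=W(z)$. The scalar potential is
\begin{equation}
V=V_F+\frac{\hat D^2}{2h},\qquad
V_F=e^K\bigl(K^{I\bar J}D_IW\overline{D_JW}-3|W|^2\bigr),\qquad
\hat D=K_\rho ,
\end{equation}
where $h>0$ is the real part of the gauge kinetic function. We put $D=\hat D/h$ and $\chi=K_{\rho\rho}$, so the gauge boson has squared mass $2\chi/h$. The soft masses are
\begin{equation}
m_k^2=(m_F^2)_k+q_kD .
\end{equation}
For bounded curvature and $V=O(m^2)$, the first term is $O(m^2)$ \cite{KK,Scr}. A vacuum is called metastable if the hidden-sector Hessian is positive apart from the Goldstone direction.

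Let $\rho_*(z,\bar z)$ solve $\hat D=0$, and define
\begin{equation}
\tilde K=K|_{\rho=\rho_*},\qquad g_{a\bar b}=\tilde K_{a\bar b},\qquad
\Omega_{a\bar b}=-\partial_a\partial_{\bar b}\rho_* .
\end{equation}
A vector $e^a$ has a horizontal lift, with $\zeta$-component $e^a\partial_a\rho_*$. The lift is orthogonal to the gauge orbit and has squared length $g(e,\bar e)$.

We work at a given point $z=0$ of the $D$-flat locus. A holomorphic change of $z$ with unit Jacobian matrix at $0$, a K\"ahler transformation and a holomorphic shift of $\zeta$ give
\begin{equation}
\tilde K=g(z,\bar z)+\tfrac14\tilde R(z,\bar z,z,\bar z)+O(|z|^5),\qquad
\rho_*=-\Omega(z,\bar z)+O(|z|^3).
\label{adapted}
\end{equation}
We call these coordinates adapted. Differentiating $K_\rho(z,\bar z,\rho_*)=0$ twice shows that $Q\equiv\chi\Omega$ is the charge matrix $\partial_I\partial_{\bar J}\hat D$ restricted to horizontal vectors.

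For a unit vector $f$, write $Q(f)=Q(f,\bar f)$. Let $\tilde R(f)$ and $R(f)$ be the holomorphic sectional curvatures of $\tilde K$ and of $K$ along $f$. In our convention $K=-3\ln(T+\bar T)$ has $R=2/3$. Since $K|_{\rho=0}=\tilde K+\frac12\chi\rho_*^2+O(|z|^5)$, we recover the relation of Ref.~\cite{GRS},
\begin{equation}
\tilde R(f)=R(f)-2Q(f)^2/\chi .
\label{curv}
\end{equation}

Next we eliminate $\rho$. A vacuum with small $m$ and $V=O(m^2)$ has $\hat D=O(m)$, and $j\equiv(W,\partial_aW)$ is also $O(m)$. At $j=0$, the point $\rho_*$ is a nondegenerate minimum of $V$ in $\rho$. Moreover $V_F$ is a Hermitian form in $j$. For small $j$, the implicit function theorem thus gives a unique nearby stationary value $\rho=\rho_*+O(|j|^2)$, which is a minimum. At $\rho_*$ we have $D_\zeta W=0$, and the $z$-block of the inverse metric is $g^{-1}$. Hence $V_F$ reduces there to the $F$-term potential $\tilde V_F$ of $\tilde K$. The potential at the stationary $\rho$ is
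\begin{equation}
{\cal V}(z,j)=\tilde V_F(z,j)+{\cal R}(z,j),
\label{Veff}
\end{equation}
where ${\cal R}$ is smooth and vanishes to fourth order at $j=0$. Metastable vacua are exactly the nondegenerate minima of ${\cal V}$ as a function of $z$.

In adapted coordinates we expand
\begin{equation}
W=w+F_az^a+\tfrac12Z_{ab}z^az^b+\tfrac16U_{abc}z^az^bz^c+\cdots
\end{equation}
and set $E^a=g^{a\bar b}\bar F_{\bar b}$. At $z=\rho=0$ only the inverse metric contributes to $\partial_\rho V_F$, which equals $-Q(E,\bar E)$. The $\rho$-equation then gives the known formula \cite{KK,GRS}
\begin{equation}
D=Q(E,\bar E)/\chi+O(m^4).
\label{Dterm}
\end{equation}

Let us now state our assumption on the ensemble. The superpotential is a finite sum $W=\sum c_\alpha W_\alpha(z)$ of gauge-invariant functions whose Taylor polynomials at $z=0$ span all cubic polynomials. The coefficients $c_\alpha$ have a positive continuous density bounded by a Gaussian. The density $p(w,F,Z,U)$ then has the same three properties.

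Let $e$ be the direction of $E$, normalized in the Euclidean norm of the coordinates. Put
\[
G=g(e,\bar e),\qquad f=e/\sqrt G,\qquad v=V/m^2 .
\]
The expected number of metastable vacua per unit volume at $z=0$, counted with a weight $\psi$, is given by the Kac--Rice formula \cite{DD,AW}
\begin{equation}
n_\epsilon[\psi]=\int p\;\delta^{2N}({\cal V}')\,\det{\cal V}''\;\theta({\cal V}''>0)\;
\psi\bigl(m/\epsilon,\,v,\,D/m^2,\,e\bigr).
\label{KR}
\end{equation}
Here $\psi$ is bounded and continuous, with compact support in $m/\epsilon>0$ and $v>-3$. The limit $\epsilon\to0$ describes a gravitino much lighter than the supersymmetric masses. In appendix A we prove
\begin{equation}
\lim_{\epsilon\to0}\frac{n_\epsilon[\psi]}{\epsilon^8}
=c\int\hat m^7d\hat m\,\frac{dv}{(3+v)^2}\,de\,dy\;\Phi(e,y)\,G^7s_+^4\,\psi ,
\label{count}
\end{equation}
where $c>0$, $\hat m=m/\epsilon$, $s_+=\max(s,0)$ and
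\begin{equation}
s=2-(3+v)\Bigl[\tilde R(f)+\frac{d(y)^2}{G^2}\Bigr],\qquad
\frac{D}{m^2}=(3+v)\frac{Q(f)}{\chi}.
\end{equation}
The vector $e$ runs over the unit sphere, and $y$ over the Euclidean complement $e^\perp\simeq{\mathbb C}^{N-1}$. The quantity $d(y)$ is the $g$-distance from $y$ to the line ${\mathbb C}e$.

The ensemble enters only through $\Phi$. Let $\nu$ be the block of $Z$ on $e^\perp$, let $u=U(e,e,\cdot)|_{e^\perp}$, and let $U'$ denote the components of $U$ other than $U_{eee}$ and $u$. Then
\begin{equation}
\Phi(e,y)=\int d\nu\,dU'\,|\det\nu|^6\;p\,\Big|_{w=F=Ze=U_{eee}=0,\ u=-\nu y}.
\end{equation}
We need two properties of this function. It is bounded below by a positive constant for $|y|\le1$. Also $\Phi_0(e)\equiv\int\Phi\,dy$ is positive and continuous, as one sees from $du=|\det\nu|^2dy$.

The density (\ref{count}) is continuous in $v$, so we can restrict it to $v=0$. Using Eq.~(\ref{curv}), the probability $P$ on Minkowski vacua is proportional to $\omega(e)\,de$, with
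\begin{equation}
\omega=G^7\int dy\,\Phi(e,y)\Bigl(\sigma-\frac{3d(y)^2}{G^2}\Bigr)_+^4,\qquad
\sigma=2-3R(f)+\frac{2\chi}{3}\,\frac{D^2}{m^4}.
\label{weight}
\end{equation}
It does not depend on $m$. All probabilities below refer to $P$.

We shall also use a volume estimate. If the extreme eigenvalues of a Hermitian matrix $H$ differ by $\Delta>0$, then on the unit sphere with normalized measure
\begin{equation}
{\rm vol}\{|H(e,\bar e)|\le t\}\le 2(N-1)\,t/\Delta .
\label{vol}
\end{equation}
Indeed, in an eigenbasis the numbers $|e^a|^2$ are uniform on a simplex. Let $b$ be the sum of the two that belong to the extreme eigenvalues. When the others are fixed, $H(e,\bar e)$ is uniform on an interval of length $b\Delta$. The mean of $1/b$ is $N-1$, which gives (\ref{vol}).

\section{Heterotic models with anomalous $U(1)$}

The hidden sector consists of the dilaton $S$, neutral moduli, and $n$ singlets $\phi^i$ with charges $q_i\ne0$. They transform as $S\to S-i\delta\theta$ and $\phi^i\to e^{iq_i\theta}\phi^i$, where $\delta>0$ is the Green--Schwarz coefficient. As in Ref.~\cite{Kawa}, the form of the dilaton K\"ahler potential is left open. We take $K$ to be any fixed smooth function of $S+\bar S$, the moduli and the singlets that is invariant under the phase rotation. Then
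\begin{equation}
\hat D=-\delta K_S+\sum_iq_i\phi^iK_i .
\end{equation}

We regard $\delta$ as a small parameter. We consider $D$-flat points at which $S$ and the moduli have limits, with $K_S\neq0$, and $\phi^i/\sqrt\delta\to a^i$. The singlets are normalized canonically at the limit point. Then $\sum q_i|a^i|^2=K_S$ and
\begin{equation}
\chi/\delta\to\chi_0\equiv\sum q_i^2|a^i|^2,\qquad M_I^2\equiv\sum|\phi^i|^2\asymp\delta,\qquad |R(f)|\le R_0 ,
\end{equation}
with $R_0$ independent of $\delta$. Below, $c$ and $C$ denote positive constants independent of $\lambda$ and of sufficiently small $\delta$.

As $\delta\to0$, the gauge orbit aligns with the singlet vector $(q_ia^i)$. In a convergent orthonormal frame, $Q$ therefore tends to a matrix $Q_0$. This matrix vanishes on the dilaton and moduli directions. On the singlet hyperplane orthogonal to $(q_ia^i)$ it is the restriction of ${\rm diag}(q_i)$.

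For $n\ge2$ we have $Q_0\ne0$. A nondegenerate Hermitian form cannot vanish on a hyperplane if $n\ge3$. For $n=2$ the hyperplane is spanned by $(q_2\bar a^2,-q_1\bar a^1)$, and the eigenvalue is $q_1q_2K_S/\chi_0\neq0$. Since $Q_0$ also has a zero eigenvalue, the spectral width $\Delta$ of $Q$ stays away from zero.

We study two kinds of ensemble.
\begin{description}
\item[Canonical ensembles.] The density $p$ is independent of $\delta$ in the orthonormal frame, so that $G=1$ and $e=f$. No isotropy is required. Independent Gaussian covariant derivatives of $W$, as used in random supergravity \cite{MMW}, are an example.
\item[Condensate ensembles.] The K\"ahler potential is the tree-level one,
\begin{equation}
K=-\ln(S+\bar S)-3\ln\Bigl(T+\bar T-\sum|\phi^i|^2\Bigr),
\label{tree}
\end{equation}
and $W$ is a sum of gauge-invariant terms $g_\alpha(T)\prod_i(\phi^i)^{\alpha_i}e^{-b_\alpha S/\delta}$ whose sizes near the vacuum have a $\delta$-independent distribution. Appendix B gives the precise definition. These ensembles are strongly anisotropic, since $W$ varies over distances $\delta$, $\sqrt\delta$ and $1$ in $S$, $\phi^i$ and $T$.
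\end{description}

The soft masses have the following features.

\medskip\noindent
(1) {\it In a canonical ensemble with $n\ge2$, for all $\lambda>0$,}
\begin{equation}
P\bigl(|D|\le\lambda m_{3/2}^2\bigr)\le C\,\lambda\,\delta^5\,(1+\lambda^2\delta)^4 .
\label{main}
\end{equation}
{\it Thus the $D$-term exceeds any fixed multiple of the $F$-term contribution, except with probability $O((M_I/M)^{10})$. As $\delta\to0$, the goldstino direction converges in total variation to the law}
\begin{equation}
P(df)\propto\Phi_0(f)\,Q_0(f)^8\,df ,
\label{limit}
\end{equation}
{\it and $\chi D/(3m_{3/2}^2)$ converges in distribution to $Q_0(f)$.}

\medskip
To derive this, note that $\sigma=2-3R+6Q^2/\chi$. Eq.~(\ref{weight}) gives
\begin{equation}
\omega(f)\le C\,\delta^{-4}\bigl(\delta+Q(f)^2\bigr)^4 .
\label{wup}
\end{equation}
For fixed $f$ and $y$, $\delta(\sigma-3|y|^2)$ tends to $6Q_0(f)^2/\chi_0$, and it is bounded above uniformly. Dominated convergence gives
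\begin{equation}
\delta^4\omega\to(6/\chi_0)^4\,\Phi_0\,Q_0^8
\end{equation}
pointwise and in $L^1$. The limit is not identically zero. This proves Eq.~(\ref{limit}) and shows that $\int\omega\,df\asymp\delta^{-4}$. The event in (\ref{main}) is $|Q(f)|\le t$ with $t=\lambda\chi/3$. By (\ref{vol}) and (\ref{wup}), its probability is at most $Ct(\delta+t^2)^4$, which is the stated bound.

\medskip\noindent
(2) {\it The bound (\ref{main}) is optimal. Suppose that a unit vector $f_0$ satisfies $Q_0(f_0)=0$, $Q_0f_0\ne0$, and $R(f_0)<2/3$ at the limit point. Then the reverse inequality holds, with another constant, for all $\lambda\le c/\delta$.}

\medskip
On a fixed neighborhood of $f_0$ we have $2-3R\ge c$ for small $\delta$. Integrating over a small ball in $y$ gives $\omega\ge c\,\delta^{-4}(\delta+Q^2)^4$ there. In this neighborhood $Q$ takes the value zero, and its gradient is bounded away from zero. The part where $t/2\le|Q|\le t$ therefore has volume at least $ct$ for $t\le c$. Dividing by $\int\omega\,df$ gives the claim.

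An example is $K=-\ln(S+\bar S)-3\ln(T+\bar T)+\sum|\phi^i|^2$ with charges $(-1,-1,1)$ and only $a^1\neq0$. Here $Q_0={\rm diag}(-1,1,0,0)$, and $f_0=(1,1,0,0)/\sqrt2$ has $R(f_0)=0$. In particular, vacua with arbitrarily small $|D|/m^2$ exist. A lower bound on $|D|/m^2$ valid for every vacuum is thus impossible in this class.

\medskip\noindent
(3) {\it If $p$ is $U(N)$-invariant in the orthonormal frame, there is a bound that involves neither $p$ nor the limit $\delta\to0$. Put $t=\lambda\chi/3$ and}
\[
A=2+3R_0+\frac{6t^2}{\chi},\qquad
B=\frac{6\,\langle Q^8\rangle^{1/4}}{\chi}-3R_0 ,
\]
{\it where $\langle\cdot\rangle$ is the uniform average over the unit sphere. Whenever $B>A$,}
\begin{equation}
P\bigl(|D|\le\lambda m_{3/2}^2\bigr)\le\frac{2(N-1)\,t}{\Delta}\,\frac{A^4}{B^4-A^4}.
\label{explicit}
\end{equation}

\medskip
By invariance, $\omega$ depends on $f$ only through $\sigma$. Eq.~(\ref{weight}) shows that both $\omega(\sigma)$ and $\omega(\sigma)/\sigma^4$ are non-decreasing for $\sigma>0$. Hence
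\[
\langle\omega\rangle\ge\omega(A)\,\bigl\langle(\sigma/A)^4\,\theta(\sigma\ge A)\bigr\rangle
\ge\omega(A)\bigl(\langle\sigma_+^4\rangle/A^4-1\bigr).
\]
Since $\sigma_++3R_0\ge6Q^2/\chi$, Minkowski's inequality gives $\langle\sigma_+^4\rangle\ge B^4$. On the event $|Q|\le t$ we have $\sigma\le A$, so $\omega\le\omega(A)$. Combining these facts with (\ref{vol}) proves (\ref{explicit}).

For invariant ensembles, the estimate $O((M_I/M)^{10})$ therefore holds even if the relative sizes of $Z$ and $U$ depend on $M_I$ in an arbitrary way.

\medskip\noindent
(4) {\it In a condensate ensemble with any $n\ge1$, for all $\lambda>0$,}
\begin{equation}
P\bigl(|D|\le\lambda m_{3/2}^2\bigr)\le C\,\lambda\,(\lambda^2+\delta)^4 .
\label{cond}
\end{equation}
{\it The $D$-term is thus at least comparable to $m_{3/2}^2$, and cancellations are suppressed by a ninth power down to $\lambda\sim M_I/M$.}

\medskip
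The proof is given in appendix B. We do not claim dominance for these ensembles. Eqs.~(\ref{main}) and (\ref{cond}) are the same law $Ct(t^2+\delta)^4$, with $t$ measuring $D$ in units of $m^2/\delta$ in the first case and of $m^2$ in the second.

\medskip
We end this section with three special cases. In each, $K$ is given by Eq.~(\ref{tree}) and the ensemble is canonical and $U(N)$-invariant, so that $\Phi_0$ is constant. We write $x$ for the dilaton fraction of $|F|^2$. The two factors in (\ref{tree}) have constant curvatures $2$ and $2/3$. Hence $R(f)=2x^2+\frac23(1-x)^2$ and
\begin{equation}
2-3R(f)=4x-8x^2 .
\label{Rx}
\end{equation}

\begin{enumerate}
\item {\it One singlet of charge $-1$.} Here $N=2$ and $Q_0=0$. The $D$-flatness condition gives $\rho_*=\ln(S+\bar S)-\ln(T+\bar T)+{\rm const}+O(\delta)$. In the limit $\delta\to0$ this yields $D/m^2=4x-1$, of the size found in Ref.~\cite{Scr}, and $\sigma=\frac12(1-D^2/m^4)$. The variable $x$ is uniform on $[0,1]$ before weighting. The density of $D/m^2$ is therefore even, supported on $[-1,1]$, and largest at $D=0$. Dominance fails in this model, so the hypothesis $n\ge2$ in feature (1) is necessary.

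\item {\it Two singlets of charges $\mp1$, with $a^2=0$.} This is the charge assignment of Ref.~\cite{DP}. Now $N=3$, $Q_0={\rm diag}(1,0,0)$ and $\chi\simeq M_I^2$. By Eq.~(\ref{limit}), the variable $\xi=\chi D/(3m^2)$ has the limiting density
\begin{equation}
90\,\xi^8(1-\xi),\qquad 0\le\xi\le1 ,
\end{equation}
with mean $9/11$. As an illustration take $\chi=10^{-2}$, $R_0=2$, and the leading-order values $\Delta=1$ and $\langle Q^8\rangle=1/45$. For $\lambda=1$ we get $A\simeq8$ and $B\simeq226$, so the right-hand side of (\ref{explicit}) is about $2\times10^{-8}$. A uniformly distributed goldstino would give a probability of about $7\times10^{-3}$.

\item {\it Dilaton dominance and gaugino masses.} Let $n\ge2$, with arbitrary charges. Before weighting, $x$ has density proportional to $(1-x)^{N-2}$. The dilaton direction is a null vector of $Q_0$, so $Q_0(f)=(1-x)Q_0(f')$, where the unit vector $f'$ is independent of $x$. Eq.~(\ref{limit}) then gives
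\begin{equation}
P(x>x_0)\to(1-x_0)^{N+7},
\end{equation}
whatever the charges and the singlet expectation values. Dilaton dominance is the exception singled out in Ref.~\cite{Kawa}, and this formula measures how rare it is. For a gauge kinetic function proportional to $S$, the gaugino mass obeys $|M_a|^2=3m^2x$. Its mean square tends to $3m^2/(N+8)$, smaller than the typical $|D|$ by a factor of order $M_I^2/M^2$.
\end{enumerate}

\section{Conclusions}

We have turned the expectation of Ref.~\cite{Kawa} into a distribution with a sharp bound on its exceptions. In canonical ensembles with two or more charged singlets, the $D$-term is larger than the $F$-term contribution by a factor of order $M^2/M_I^2$. This holds for any fixed K\"ahler potential of the class considered, and with all cancellations included in the count. The exceptional fraction is $O((M_I/M)^{10})$, and the exponent cannot be improved. With a single singlet the dominance can fail altogether. For sums of condensates we have shown that the $D$-term is at least comparable to $m_{3/2}^2$, with exceptions suppressed as in Eq.~(\ref{cond}).

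These are statements about the classical potential at fixed $N$, with the limit of a light gravitino taken before $\delta\to0$. The ensembles are assumptions, and we have not derived them from a list of compactifications. The counting formula (\ref{count}) applies to any ensemble that satisfies the conditions of section 2, so other choices can be tested with it.

We add a comment on the visible sector. When $D$ dominates, the absence of visible tachyons requires $q_kD>0$ for the charged fields, which selects a sign of $D$. If $Q_0$ has an eigenvalue of that sign, the sign has positive probability under (\ref{limit}). Imposing it then changes only the constant in (\ref{main}). For the ensembles of feature (1), a small $D$-term is therefore a very unlikely solution of the flavor problem. One is led instead to equal charges for the first two families, or to heavy scalars.

\appendix

\section{On the density of metastable vacua}

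We derive Eq.~(\ref{count}). The tuning of $U_{eee}$ and the resulting power of $\epsilon$ are known for pure $F$-term models \cite{DD,DOS}. The term $d(y)^2$ is the mixing effect discussed in Ref.~\cite{MMW}. We keep the vector multiplet, follow the dependence on $e$, and justify the limit.

On the support of $\psi$ we have $|w|\asymp|F|\asymp\epsilon$, where $|F|^2=F_aE^a$. Define $E'^a=\partial{\cal V}/\partial F_a=E^a+O(\epsilon^3)$. Expanding (\ref{Veff}) in adapted coordinates gives the gradient
\begin{equation}
\partial_a{\cal V}=Z_{ab}E'^b-2\bar wF_a+O(\epsilon^4),
\label{grad}
\end{equation}
whose error is independent of $Z$ and $U$. Since $E'\ne0$, the gradient is a surjective affine function of $Z$, so Eq.~(\ref{KR}) is well defined. The quadratic part of ${\cal V}$ is
\begin{align}
{\cal V}_2={}&\|Zz\|^2+(|F|^2-2|w|^2)\,g(z,\bar z)-|F_az^a|^2-\tilde R(z,\bar z,E,\bar E)\nonumber\\
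&+{\rm Re}\bigl[U(E',z,z)-\bar wZ(z,z)\bigr]
+O\bigl(\epsilon^2(\|Zz\|+\epsilon|z|)^2\bigr).
\label{V2}
\end{align}
Here $\|\cdot\|$ is the $g^{-1}$ norm of a covector. The error comes from ${\cal R}$ and is independent of $U$.

At fixed $w$, change variables from $F$ to $E'$. The Jacobian is constant up to a factor $1+O(\epsilon^2)$. Write $E'=re$ with $|e|=1$. This $e$ differs from the direction of $E$ by $O(\epsilon^2)$, and $|F|^2=r^2G\,(1+O(\epsilon^2))$. In a unitary basis beginning with $e$, the delta function in (\ref{KR}) gives a factor $r^{-2N}$ and fixes the first row of $Z$:
\begin{equation}
Ze=2\bar wF/r+O(\epsilon^3).
\end{equation}

Put $z=\tau e+\eta$ with $\eta\in e^\perp$. We have $\|Ze\|^2=4|w|^2G+O(\epsilon^4)$ and $\langle Z\eta,F\rangle=Z(\eta,E)=O(\epsilon^2)(1+|\nu|)$. The three blocks of (\ref{V2}) are therefore
\begin{align*}
\tau\tau:&\quad\bigl[G\,(2|w|^2-|F|^2\tilde R(f))+O(\epsilon^4)\bigr]|\tau|^2+{\rm Re}(\beta\tau^2),\\
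\tau\eta:&\quad2r\,{\rm Re}[\tau\,u(\eta)]+O(\epsilon^2)(1+|\nu|)\,|\tau||\eta|,\\
\eta\eta:&\quad\|\nu\eta\|^2+O(\epsilon)|\eta|^2 .
\end{align*}
Here $\beta=rU_{eee}+O(\epsilon^2)$, with a shift independent of $U$, and $\nu\eta$ is regarded as a covector that annihilates $e$. The errors in the first line are uniform in $\nu$ and $U$. The last error is meant at fixed $\nu$ and $U$.

Now rescale
\[
(w,F,r)=\epsilon\,(\hat w,\hat F,\hat r),\qquad \beta=\epsilon^2\hat\beta,\qquad\tau=\hat\tau/\epsilon ,
\]
and trade $U_{eee}$ for $\hat\beta$, with $d^2U_{eee}=\epsilon^4r^{-2}d^2\hat\beta$. At fixed rescaled variables, $w$, $F$, $Ze$ and $U_{eee}$ tend to zero, and
\begin{equation}
{\cal V}_2\to\|\nu\eta\|^2+2\hat r\,{\rm Re}[\hat\tau u(\eta)]
+G\bigl(2|\hat w|^2-|\hat F|^2\tilde R(f)\bigr)|\hat\tau|^2+{\rm Re}(\hat\beta\hat\tau^2).
\label{V2lim}
\end{equation}
Also $m/\epsilon\to|\hat w|$ and $3+v\to|\hat F|^2/|\hat w|^2$, while Eq.~(\ref{Dterm}) gives the limit of $D/m^2$.

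The limit may be taken under the integral. Positivity of the $\tau\tau$ block forces $|\hat\beta|\le C$. The determinant of a positive matrix is at most the product of the determinants of its diagonal blocks. The $\tau\tau$ block contributes at most $C\epsilon^4$. The trace of the $\eta\eta$ block does not contain $U$ and is at most $C(1+|\nu|)^2$. Thus
\[
\det{\cal V}''\le C\epsilon^4(1+|\nu|)^{4N-4}
\]
on the domain of integration. The Gaussian bound on $p$ supplies an integrable majorant. Finally, $\det H\,\theta(H>0)$ is a continuous function of the symmetric matrix $H$, so dominated convergence applies.

It remains to integrate (\ref{V2lim}). For almost every $\nu$ we can write $u=-\nu y$. As $\eta$ varies, $\nu\eta$ runs over all covectors that annihilate $e$. The dual norm of $y$ on this space is $d(y)$. Completing the square in $\eta$ therefore subtracts $\hat r^2d(y)^2|\hat\tau|^2$ and leaves
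\[
\alpha|\hat\tau|^2+{\rm Re}(\hat\beta\hat\tau^2),\qquad \alpha=G\,\hat m^2s .
\]
This form is positive exactly when $|\hat\beta|<\alpha$.

The Hermitian form $\|\nu\eta\|^2$ has determinant $|\det\nu|^2G/\det g$, by Jacobi's formula for a minor of $g^{-1}$. Its determinant as a real form is the square of this. Up to a constant, then,
\[
\epsilon^{-4}\det{\cal V}''\to G^2|\det\nu|^4\,(\alpha^2-|\hat\beta|^2).
\]
The remaining factors are
\begin{gather*}
\int_{|\hat\beta|<\alpha}(\alpha^2-|\hat\beta|^2)\,d^2\hat\beta=\frac\pi2\,\alpha_+^4,\qquad
du=|\det\nu|^2dy,\qquad d^2w\to2\pi\epsilon^2\hat m\,d\hat m,\\
r^{2N-1}dr\cdot r^{-2N}\cdot\epsilon^4r^{-2}=\epsilon^2\,\frac{d\hat r}{\hat r^3}
\to\frac{\epsilon^2\,G\,dv}{2\hat m^2(3+v)^2}.
\end{gather*}
Their product contains $\epsilon^8\,\hat m^7\,G^7\,s_+^4\,|\det\nu|^6$, and Eq.~(\ref{count}) follows.

\section{On the condensate ensembles}

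Let $q_1<0$, and take $K$ from Eq.~(\ref{tree}). We introduce invariant coordinates $z=(z^0,\dots,z^n)$, so that $N=n+1$, by
\[
S=S_0+\delta(z^0-\zeta),\qquad T=z^1,\qquad
\phi^1=\sqrt\delta\,e^{q_1\zeta},\qquad
\phi^j=\sqrt\delta\,z^je^{q_j\zeta}\quad(j\ge2),
\]
with $S_0>0$. A term $g_\alpha(T)\prod_i(\phi^i)^{\alpha_i}e^{-b_\alpha S/\delta}$ is gauge invariant when $\sum\alpha_iq_i+b_\alpha=0$. It then equals a constant times
\[
W_\alpha=g_\alpha(z^1)\,e^{-b_\alpha z^0}\prod_{j\ge2}(z^j)^{\alpha_j}.
\]
A condensate ensemble is $W=\sum c_\alpha W_\alpha$, subject to the assumption of section 2. The functions $W_\alpha$, the law of the $c_\alpha$ and the point $z$ are all independent of $\delta$. We now prove Eq.~(\ref{cond}).

The function $K_\rho/\delta$ is smooth in $\delta$. At $\delta=0$ the $D$-flatness condition reads
\begin{equation}
\frac1{2S_0}+\frac{3}{T+\bar T}\Bigl(q_1e^{q_1\rho}+\sum_{j\ge2}q_j|z^j|^2e^{q_j\rho}\Bigr)=0 .
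\end{equation}
The left-hand side has positive derivative in $\rho$ and changes sign. It therefore has a unique simple root $\rho_0$, which is independent of $z^0$. Consequently
\begin{equation}
\Omega=\Omega_0+O(\delta),\qquad\chi\asymp\delta,\qquad
\tilde K={\rm const}-3\ln(T+\bar T)+\delta\,k+O(\delta^2),
\label{expand}
\end{equation}
with errors smooth in $z$. The function $k$ depends on $z^0$ only through the term $-(z^0+\bar z^0)/(2S_0)$.

The form $\Omega_0=-\partial\bar\partial\rho_0$ vanishes on the $z^0$ direction, but it is not zero. For $n\ge2$ this follows from $Q_0\neq0$. For $n=1$ it follows from $\rho_0=q_1^{-1}\ln(T+\bar T)+{\rm const}$. Hence (\ref{vol}) applies to $\Omega$ with $\Delta\ge c$.

We next check that the bounds on $\Phi$ are uniform in $\delta$. Set $\ell_0=\delta^2$, $\ell_1=1$ and $\ell_j=\delta$ for $j\ge2$. By (\ref{expand}), $g_{a\bar b}$ and its derivatives are $O(\min(\ell_a,\ell_b))$. The matrix $g_{a\bar b}/\ell_b$ therefore has a block-triangular limit. Its diagonal blocks are $1/(2S_0)^2$, $3/(T+\bar T)^2$, and the rescaled metric on the horizontal singlet directions. All three are positive, so the inverse matrix is bounded.

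It follows that the coefficients $g^{c\bar b}\tilde K_{ad\bar b}$ and $g^{c\bar b}\tilde K_{adl\bar b}$ of the change to adapted coordinates are bounded. The coefficients of the K\"ahler transformation are bounded as well. The induced linear map on $(w,F,Z,U)$ is triangular, and both it and its inverse are bounded. Thus $\Phi_0\le C$, and $\Phi\ge c$ for $|y|\le1$, uniformly in $\delta$.

The horizontal lift of a Euclidean unit vector $e$ has $S$-component $O(\delta)$. Its dilaton fraction therefore obeys $x\le C\delta^2/G$, and $G\le C$. On the event $|D|\le\lambda m^2$, Eqs.~(\ref{weight}) and (\ref{Rx}) give
\[
\sigma\le C\delta\,(\delta/G+\lambda^2),\qquad\hbox{hence}\qquad
\omega\le C\delta^4(\delta+\lambda^2)^4 .
\]
Since $D/m^2=3\Omega(e,\bar e)/G$, this event lies in the set $|\Omega(e,\bar e)|\le C\lambda$. By (\ref{vol}) its volume is at most $C\lambda$. Its total weight is thus at most $C\delta^4\lambda(\delta+\lambda^2)^4$.

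For the normalization, choose a fixed open set of directions on which $|e^1|\ge c$ and $|\Omega_0(e,\bar e)|\ge c$. There $G\asymp1$, $x=O(\delta^2)$ and $|D|\ge cm^2$. Eq.~(\ref{Rx}) is then non-negative, and $\sigma\ge c\delta$. The vector $y-(y^1/e^1)e$ has no $T$-component, so $d(y)^2\le C\delta|y|^2$. On a fixed small ball in $y$ we therefore have $\sigma-3d(y)^2/G^2\ge c\delta$. This gives $\int\omega\,de\ge c\,\delta^4$. The ratio of the two estimates is Eq.~(\ref{cond}).

\end{document}
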